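# Dispersion effects in ionic crystals: An absolutely convergent expansion in screened increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of increments is set up in terms of a self-consistently screened interaction, for a crystal of closed-shell ions coupled by the untruncated $1/r^3$ dipole interaction. For coupling strengths $\lambda$ below a threshold independent of the crystal size, the expansion is proved to converge absolutely to the exact inter-ionic correlation energy. Clusters of at most $n$ ions and diameter at most $R$ leave an error $O((C\lambda)^{2n+2})+O(\lambda^4R^{-s})$, for any fixed $s<9$. Ordinary increments leave terms of order $\lambda^{n+1}$ and $\lambda^2R^{-3}$.

## 1 Introduction

Correlation energies of insulators can be assembled from calculations on small groups of atoms. Doll, Dolg, Fulde and Stoll [1] applied this method of increments [2] to MgO and recovered 96% of the cohesive energy. About 40% of their correlation contribution was inter-ionic. They inferred rapid convergence from the smallness of the three-body terms and from the $r^{-6}$ decay of the pair terms. Periodic coupled-cluster calculations have since reached 5.10 eV per atom for MgO, against 5.19 eV from experiment, by extrapolating an inverse-volume finite-size error [3]. Cluster methods have been accelerated by taking the long-range part from dispersion models or the random-phase approximation [4].

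Less is known about error bounds. Exponentially convergent body-order approximations exist for tight-binding models [5]. Convergent expansions for interacting gapped systems [6], and recent linked-cluster techniques for power laws [7], are formulated for absolutely summable interactions. The dipole interaction in three dimensions is not summable, and even the classical dipole gas is usually treated by renormalization-group methods [8]. The difficulty is physical: a fluctuating dipole polarizes the whole crystal, which a cluster in a frozen environment cannot describe.

In this paper the increments are formed from the functional of the screened interaction [9]. Inclusion–exclusion for such functionals is known as the nested cluster scheme, and its one-site level is extended dynamical mean-field theory [10]. We claim no novelty for that construction. What is new, to our knowledge, is the proof that it converges absolutely for dipolar forces, with twice the order of the ordinary expansion and a cutoff error close to $R^{-9}$. The proof concerns non-overlapping, weakly coupled ions, and it gives no new number for MgO.

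Section 2 defines the model and establishes the basic estimates. In Section 3 the screened increments are introduced, bounded and summed, with the main theorem in Sect. 3.4. Section 4 contains the conclusions.

## 2 Preliminary estimates

### 2.1 The model crystal

The cells of a periodic crystal are labelled by $\Lambda=(\mathbb Z/L\mathbb Z)^3$, with $N=L^3$ and maximum-norm distance $|i-j|$. Each cell holds an "ion", which may also stand for a whole formula unit. We assume the following.

- The ion has a $d$-dimensional state space and a Hamiltonian $h$, which includes intra-ionic correlation and the static crystal field.
- Its ground state $|0\rangle$ is non-degenerate, with energy zero and gap $g>0$.
- Its dipole operator $x$ has commuting Hermitian components, as on a real-space grid, with joint eigenvalues $|x|\le1$.
- An inversion operator commutes with $h$ and reverses $x$.

The Hamiltonian is

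$$H=\sum_i h_i+\frac\lambda2\sum_{i,j}x_i\cdot T(i-j)\,x_j ,\tag{1}$$

where $T$ is the periodic dipole tensor. Let $f$ be the free energy per cell at inverse temperature $\beta$, minus its value at $\lambda=0$. It differs from the inter-ionic ground-state correlation energy per cell by at most $\beta^{-1}\ln d$. All our constants are independent of $L$, of $\beta\ge\beta_0$ and of the cluster considered.

For a matrix function $m(\mathbf k)$ on the Brillouin zone, five times continuously differentiable for $\mathbf k\neq0$, put

$$\|m\|_*=\sum_{|\nu|\le5}\frac1{\nu!}\sup_{\mathbf k}|\mathbf k|^{|\nu|}\,\|\partial^\nu m(\mathbf k)\| .$$

The value $m(0)$ enters only the term $\nu=0$. For a translation-invariant kernel $A$ on $\Lambda$, let $\|A\|_*$ be the infimum over all $m$ that agree with its Fourier transform at the allowed wave vectors. If $A$ depends on frequency, we also take the supremum over frequencies. This norm dominates the operator norm $\|A\|$ and is submultiplicative by Leibniz's rule.

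By Ewald's formula [11], the transform of $T$ is smooth apart from a multiple of $\mathbf k\mathbf k^{\mathsf T}/\mathbf k^2$ near the origin. We may therefore normalize $\lambda$ so that $\|T\|_*\le1$ for all $L$.

For a unit lattice step $\hat e$ we have

$$|A(r)|\le\frac{C\|A\|_*}{(1+|r|)^3},\qquad |A(r+\hat e)-A(r)|\le\frac{C\|A\|_*}{(1+|r|)^4},\qquad \|A\|_*\le C\sum_r(1+|r|)^5|A(r)| .\tag{2}$$

The last inequality is immediate. For the others we use the standard dyadic argument [12] and split $m$ smoothly into shells $|\mathbf k|\sim2^{-j}$, with $2^j\le CL$. Five partial integrations bound the kernel of shell $j$ by $C\|m\|_*2^{-3j}(1+2^{-j}|r|)^{-5}$, and a difference gains a further factor $2^{-j}$. Periodization preserves these bounds, and summation over $j$ gives Eq. 2. The point $\mathbf k=0$ adds a constant of size $\|m\|_*L^{-3}$.

### 2.2 Clusters with retarded interactions

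Expanding $e^{-\beta h}$ in the eigenbasis of $x$ defines a normalized complex measure $\langle\cdot\rangle_0$ on periodic paths $x(t)$, $0\le t\le\beta$. It is invariant under $x\to-x$ for each ion separately.

Let $X$ be a finite set of ions, and let $W=W^{\mathsf T}$ be a bounded complex operator on their square-integrable paths. With $(\cdot,\cdot)$ the bilinear scalar product, set

$$Z_X[W]=\big\langle e^{-\frac12(x,Wx)}\big\rangle_0,\qquad F_X[W]=-\beta^{-1}\ln Z_X[W].$$

Then $Nf=F_\Lambda[\lambda T]$. The polarizability $\chi_X[W]$ is the two-point function, so that $\delta F_X=\frac12\operatorname{tr}\chi_X\,\delta W$ with $\operatorname{tr}=\beta^{-1}\operatorname{Tr}$.

**Lemma 1.** *There are $w,\beta_0,C>0$, depending only on the ion, such that $Z_X[W]\ne0$ for $\|W\|\le w$ and $\beta\ge\beta_0$, and*

$$|F_X|\le C|X|,\qquad\|\chi_X\|\le C,\qquad\operatorname{tr}|\chi_X|\le C|X| .\tag{3}$$

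Only the operator norm of $W$ is restricted. The proof represents the ions by Gaussian determinants, in the spirit of the loop vertex expansion [13], and then uses Nagumo's majorant method [14].

*(a) Decomposition in time.* Put $J=-W/\eta^2$, with $\eta$ fixed below, and assume $\|J\|\le1/16$. Up to normalization, $Z_X$ is obtained by expanding

$$\prod_{i\in X}\operatorname{Tr}\,\mathcal T\exp\Big[-\int_0^\beta(h-\eta\,\phi_i(t)\cdot x)\,dt\Big]$$

in $\phi$ and contracting all factors $\phi$ in pairs with $J$. For finite $X$ and $\beta$ this expansion converges absolutely.

For $\beta\ge\beta_0=\tau_0$, divide the time axis of each ion into $M$ *slots* of length $\tau\in[\tau_0,2\tau_0]$. The propagator of slot $c$ is $|0\rangle\langle0|+D_c$, where

$$D_c=Q+\sum_{k\ge1}\frac{\eta^k}{k!}\int d\mathcal M(y)\,(y,\phi)^k,\qquad\|Q\|\le e^{-g\tau_0}.$$

Here $\mathcal M$ is a matrix-valued measure on paths $y$ in the slot, with $\|y\|^2\le2\tau_0$. Its total variation is at most $B=d\,e^{2d\tau_0\|h\|}$.

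Multiply out the product over slots. A maximal run of factors $D_c$, together with the slot following it, is called a *stick* $\gamma$. A run covering the whole time circle also counts as a stick. The result is a sum over families of disjoint sticks. Each stick has the weight $\langle0|D\cdots D|0\rangle$, or $\operatorname{Tr}D\cdots D$ for the full circle. By inversion symmetry these weights are even in $\phi$.

*(b) Gaussian representation.* Attach to each slot a variable $p_c=(a_c,K_{c,0},\dots,K_{c,M-1})$. Here $a_c\in\mathbb C$, and $K_{c,j}$ is a trace-class kernel between slots $c$ and $c+j$ of the same ion. Set

$$\|p_c\|=\max\Big\{|a_c|,\ \sum_j(1+j)^2\|K_{c,j}\|_1\Big\},\qquad K=\sum_{c,j}\big(K_{c,j}+K_{c,j}^{\mathsf T}\big).$$

One further variable $p_*\in\mathbb C$, which belongs to no stick, replaces $J$ by $J+p_*uu^{\mathsf T}/16$ for an arbitrary unit vector $u$.

Let $\Omega_r$ be the set where every variable has norm below $r$. Let $[S]_r$ be the largest change of a function $S$ on $\Omega_r$ when a single variable is altered. On $\Omega_1$ we have $\|K\|<4$ and $\|JK\|\le\frac12$, and altering one slot changes $K$ by at most 4 in trace norm. Hence

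$$S_0(p)=\sum_ca_c-\tfrac12\ln\det(1-JK)\qquad\text{satisfies}\qquad[S_0]_1\le3 .$$

Derivatives of $e^{S_0}$ with respect to $K$ at $p=0$ generate the contractions of quadratic forms in $\phi$.

In each term of a stick weight, list the factors $(y,\phi)$ slot by slot and group them into consecutive pairs. Each pair is a rank-one kernel $v$, assigned to the slot of its first factor. Replace each pair by the derivative $\partial_v$, multiply by $\prod_{c\in\gamma}\partial/\partial a_c$, and finally set $p_c=0$ for $c\in\gamma$. This turns the weight into an operator $\mathcal L_\gamma$.

Operators of disjoint sticks commute. Those of overlapping sticks have product zero, because the first removes a variable $a_c$ that the second differentiates. Thus

$$Y_t=\exp\Big(t\sum_\gamma\mathcal L_\gamma\Big)e^{S_0}$$

is a polynomial in $t$, and $Y_1(0)$ is the unnormalized partition function.

By Cauchy's formula, $\mathcal L_\gamma G(p)=\int d\mu_\gamma(\zeta)\,G(p^{\gamma\zeta})$. Here $p^{\gamma\zeta}$ is $p$ with its entries in $\gamma$ replaced by values $\zeta$ of norm at most $1/8$.

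To bound $\mu_\gamma$, consider a run of length $\ell$. A slot with $k$ factors is assigned $m\le k$ pairs, and we integrate over circles of radius $1/(8m)$ in their normalized directions. This costs $(8m)^m\le(8e)^kk!$. The spans $j$ of the pairs add up to at most $\ell$, so $\prod(1+j)^2\le e^{2\ell}$. The total variation therefore obeys

$$\|\mu_\gamma\|\le d\,8^{\ell+1}e^{2\ell}\Big[e^{-g\tau_0}+B\sum_{k\ge1}\big(8e\eta\sqrt{2\tau_0}\big)^k\Big]^\ell .$$

The number $|\gamma|$ of slots is at most $2\ell$. Choosing first $\tau_0$ large and then $\eta$ small, we obtain

$$\|\mu_\gamma\|\le q^{|\gamma|},\qquad q=10^{-3}e^{-4}.\tag{4}$$

*(c) A bound on simultaneous influences.* Let $G$ be holomorphic with $|G|\le1$ on $\Omega_{r+\delta}$, where $\frac12\le r<r+\delta\le1$. For $p\in\Omega_r$ and disjoint sticks $\gamma_j$ we claim

$$\sum_j\big|G(p^{\gamma_j\zeta_j})-G(p)\big|\le6/\delta .\tag{5}$$

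On each stick use the curve $z\mapsto zp_c+(1-z)^2\zeta_c$, which passes through $p_c$ at $z=1$ and through $\zeta_c$ at $z=0$. In the disc $|z-\frac13|\le\frac23$ we have $|1-z|^2\le4(1-|z|)$, so the curve has norm at most $r$. Its derivative has norm below 2. It therefore stays below $r+\delta$ when the radius is enlarged by $\delta/2$.

Map the enlarged disc onto the unit disc, sending $z=1$ to the origin. The point $z=0$ goes to a point $z_0$ with $1-|z_0|\ge\delta/6$. With one such variable for each stick, $G$ becomes a function bounded by 1 on a unit polydisc.

Let $G_{jm}$ be its Taylor coefficient of $z_j^m$. Take the homogeneous part of degree $m$ and average over multiplication of the $z_j$ by independent $m$-th roots of unity. This leaves $\sum_jG_{jm}z_j^m$, whence $\sum_j|G_{jm}|\le1$. Summing $|z_0|^m$ over $m\ge1$ proves Eq. 5.

*(d) Majorant.* The formal series $S=\ln Y_t=\sum_nS_nt^n$ satisfies

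$$\partial_tS(p)=\sum_\gamma\int d\mu_\gamma(\zeta)\,e^{E_\gamma(p)},\qquad E_\gamma(p)=S(p^{\gamma\zeta})-S(p).\tag{6}$$

Define $A(t)=\sum_n A_nt^n$ by

$$A=3+t\,\Phi(A),\qquad\Phi(A)=(4+49A)\sum_{\ell\ge1}\ell\,(qe^A)^\ell .$$

Since $2\Phi(4)<1$, monotone iteration gives $A(2)\le4$. We show by induction that

$$[S_n]_r\le A_n\sigma^{-n},\qquad\sigma=1-r,\quad\tfrac12\le r<1 .$$

Suppose this holds up to order $n$. Then $E_\gamma$ is majorized by $|\gamma|A(t/\sigma)$ to that order. Subtract Eq. 6 at two points $p,p'\in\Omega_r$ that differ only in the variable $c$.

At most $2\ell$ sticks of size $\ell$ contain $c$. Their contribution is majorized by $4\ell q^\ell e^{\ell A(t/\sigma)}$.

For the remaining sticks, write

$$e^{E}-e^{E'}=(E-E')\int_0^1e^{\vartheta E+(1-\vartheta)E'}d\vartheta .$$

Here $E-E'=G(p^{\gamma\zeta})-G(p)$, where $G$ is the difference of $S$ at the two fixed values of the variable $c$. With $\delta=\sigma/(k+1)$, the $k$-th coefficient of $G$ is bounded on $\Omega_{r+\delta}$ by $eA_k\sigma^{-k}$.

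A stick of size $\ell$ overlaps at most $2\ell$ others of that size, so these sticks can be sorted into $3\ell$ disjoint families. By Eq. 5, the $k$-th coefficients of $|E-E'|$ sum over them to at most $18e\,\ell(k+1)A_k\sigma^{-k-1}$.

Using $k\le n$ and $18e<49$, we find

$$(n+1)[S_{n+1}]_r\le(n+1)\,\sigma^{-n-1}\,\big(\text{coefficient of }t^n\text{ in }\Phi(A)\big).$$

That coefficient is $A_{n+1}$, which completes the induction.

Now take $r=\frac12$. Equation 6 gives

$$\sum_{n\ge1}|S_n|\le\sum_\gamma(qe^4)^{|\gamma|}\le C\beta|X| .$$

The series thus converges absolutely at $t=1$. Hence $Z_X\neq0$ and $|F_X|\le C|X|$ for $\|W\|\le\eta^2/16$.

Moreover $[S]_{1/2}\le4$, so Cauchy's estimate in $p_*$ bounds $(u,\chi_Xu)$ uniformly in $u$. Polarization gives $\|\chi_X\|\le C$. Finally, on the ball of half the radius, Cauchy's estimate in $W$ gives $|\operatorname{tr}\chi_X\delta W|\le C|X|\,\|\delta W\|$. By duality this is the last bound of Eq. 3. ∎

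## 3 Screened increments

### 3.1 Methodological aspects

From now on all operators commute with time translations, so they are matrices depending on a Matsubara frequency. For a cluster with interaction $W$, define the screened interaction $V$ and the irreducible polarizability $\Pi_X$ by

$$V=W-W\chi_XW,\qquad\Pi_X=\chi_X(1-W\chi_X)^{-1}.\tag{7}$$

It follows that $V=(1+W\Pi_X)^{-1}W$ and $\chi_X=\Pi_X(1+W\Pi_X)^{-1}$.

By Lemma 1 and Cauchy's estimate, $W\mapsto V+W\chi_X[W]W$ is a contraction near zero. Hence $W$ is a holomorphic function of $V$ on a ball $\|V\|\le w'$, with $w'$ independent of $X$. On this ball put

$$\Psi_X[V]=F_X[W]-\tfrac12\operatorname{tr}\big[\ln(1+W\Pi_X)-\Pi_XV\big].\tag{8}$$

The variation of $\operatorname{tr}\ln(1+W\Pi_X)$ is $\operatorname{tr}(\chi_X\delta W+V\delta\Pi_X)$. Together with Eq. 3 this gives

$$\delta\Psi_X=\tfrac12\operatorname{tr}\Pi_X\,\delta V,\qquad|\Psi_X|\le C|X|,\qquad\|\Pi_X\|\le C .\tag{9}$$

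Given $V$ on the crystal, each cluster is evaluated with the restriction of $V$ to its own sites. Its interaction $W$ then contains the retarded reaction field of the surroundings. The screened increments are

$$\Delta\Psi_X=\sum_{X'\subseteq X}(-1)^{|X|-|X'|}\Psi_{X'},\qquad\Delta\Pi_X=\sum_{X'\subseteq X}(-1)^{|X|-|X'|}\Pi_{X'},\tag{10}$$

where $\Pi_{X'}$ is extended by zero and the empty set contributes nothing. For $|X|=n$, both are bounded by $Cn2^n$.

A truncation is specified by translation-invariant weights $\theta_X\in[0,1]$. We solve

$$\Pi=\sum_X\theta_X\,\Delta\Pi_X[V],\qquad V=(1+\lambda T\Pi)^{-1}\lambda T ,\tag{11}$$

and evaluate

$$f_\theta=\frac1N\Big\{\sum_X\theta_X\,\Delta\Psi_X[V]+\tfrac12\operatorname{tr}\big[\ln(1+\lambda T\Pi)-\Pi V\big]\Big\}.\tag{12}$$

Apart from the cluster problems, only sums over wave vectors and frequencies are needed.

### 3.2 Two-body corrections

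Consider first two groups of ions, $X=X_1\cup X_2$. Write $V=V_0+bV_1$, where $V_0$ acts within the groups and $V_1$ between them. At $b=0$ the partition function factorizes. We claim that

$$\Psi_X=\Psi_{X_1}+\Psi_{X_2}+O(b^4).\tag{13}$$

Reversing all dipoles in $X_1$ reverses $b$. Thus $\Psi_X$ is even in $b$, and the first-order change $\delta W$ couples the two groups only. Since the groups are independent at $b=0$ and their odd moments vanish, $\delta\chi=-\chi\,\delta W\chi$. Equation 7 now gives

$$\delta\Pi=(1-\chi W)^{-1}\big(\delta\chi+\chi\,\delta W\chi\big)(1-W\chi)^{-1}=0 .$$

Hence $d\Psi_X/db=\frac12\operatorname{tr}\Pi V_1=O(b^2)$, and evenness proves Eq. 13. The London term, of order $b^2$, has moved entirely into the logarithm of Eq. 12.

To state the consequence, multiply the blocks $V_{ij}$ and $V_{ji}$, $i\neq j$, by scalars $z_{ij}$, and expand in these scalars. Each monomial defines a graph on $X$, possibly with multiple lines.

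**Lemma 2.** *Every graph occurring in $\Delta\Psi_X$ has at least four lines across each division of $X$ into two non-empty groups. The same holds for the block $(i,j)$ of $\Delta\Pi_X$ after one line $ij$ has been added (none if $i=j$).*

Indeed, apply Eq. 13 to every subset in Eq. 10. The additive parts cancel in the alternating sum, leaving $O(b^4)$. The second statement follows by differentiating with respect to $V_{ij}$, cf. Eq. 9. ∎

In particular, for $n=|X|\ge2$ these graphs have at least $2n$ and $2n-1$ lines, respectively.

### 3.3 Many-body corrections

Lemma 2 cannot simply be used graph by graph, since the number of graphs grows factorially. We convert it into a bound on the whole increment.

**Lemma 3.** *Fix $16/3<\kappa<6$. There are $\mu_0,C>0$ with the following property. Let $V$ be translation invariant with $\|V\|_*\le\mu\le\mu_0$, and let $|X|=n\ge2$. If $r_e$ are the edge lengths of a minimal spanning tree of $X$, and $r_{\max}$ is the largest, then*

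$$|\Delta\Psi_X|\le(C\mu)^{2n}\,r_{\max}^{-\kappa}\prod_er_e^{-\kappa},\qquad\|\Delta\Pi_X\|\le(C\mu)^{2n-1}\,r_{\max}^{-\kappa/2}\prod_er_e^{-\kappa}.\tag{14}$$

The idea is that lines leaving a sparse part of $X$ can be amplified without leaving the ball $\|V\|\le w'$.

*(a) Length scales.* Put $\varepsilon=(6-\kappa)/4$. For $k\ge1$, join sites of $X$ at distance at most $2^k$, and call the connected components *$k$-groups*. A $k$-group is *light* if it has at most $2^{\varepsilon k}$ sites. Let $I_k$ be the union of the light $k$-groups, and set $I_0=X$.

A set of diameter $2^k$ meets at most one $k$-group. On all lengths of at least $2^k$, the density of $I_k$ is therefore at most $C\varrho_k$, where $\varrho_k=2^{-(3-\varepsilon)k}$.

Let $m(i,j)$ count the scales $k\ge1$ at which $i\in I_k$ and $j$ lies in a different $k$-group. Define

$$V^{(u)}_{ij}=u^{m(i,j)+m(j,i)}V_{ij}.$$

We show that, at every frequency,

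$$\|V^{(u)}\|\le C\mu\qquad\text{for }|u|\le2^{\kappa/4}.\tag{15}$$

*(b) Proof of Eq. 15.* Let $\sigma_k(i,j)$ indicate that $i$ and $j$ lie in different $k$-groups, with $\sigma_0=1$. It is non-increasing in $k$, so telescoping gives

$$u^{m(i,j)}=\sum_{k\ge0}c_k(i)\,\sigma_k(i,j).$$

Here $c_0=1$. For $k\ge1$, $c_k$ vanishes outside $I_k$. On $I_k$ it equals $(u-1)u^{m'}$, where $m'$ counts the lower scales $\geq1$ at which the group of $i$ is light. Thus $|c_k|\le C2^{\kappa k/4}$.

Since $\kappa/4<(3-\varepsilon)/2$, Eq. 15 follows by summation over $k$ and $k'$ once we show

$$\big\|1_{I_k}\,(\sigma_kV)\,1_{I_{k'}}\big\|\le C\mu\sqrt{\varrho_k\varrho_{k'}}\qquad(k\ge k'),\tag{16}$$

and likewise with rows and columns exchanged. The product $\sigma_kV$ is taken entrywise. The case $k=0$ is clear, and the left side vanishes unless $l=2^k<\operatorname{diam}X$.

Let $V^{>l}$ retain the entries of $V$ at distances beyond $l$. In Eq. 16, $\sigma_kV$ differs from $V^{>l}$ only by entries inside light $k$-groups. By Eq. 2, their row and column sums are at most $C\mu2^{\varepsilon k}l^{-3}=C\mu\varrho_k$, which suffices.

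Next let $\mathcal A$ denote averaging over a ball of radius $l$. Then

$$\big|(V^{>l}-\mathcal AV\mathcal A)(r)\big|\le C\mu\,l\,(l+|r|)^{-4}.$$

For $|r|>4l$ this follows from the difference bound in Eq. 2. For $|r|\le4l$, both terms are at most $C\mu l^{-3}$; for the second one uses $\|V\|\le\mu$.

Restricted to $I_k\times I_{k'}$, this remainder has row sums at most $C\mu\varrho_{k'}$ and column sums at most $C\mu\varrho_k$. The square of an operator norm is bounded by the product of the largest row and column sums (Schur's test). The same test gives $\|1_{I_k}\mathcal A\|^2\le C\varrho_k$ and $\|\mathcal A1_{I_{k'}}\|^2\le C\varrho_{k'}$. This proves Eq. 16.

*(c) Schwarz lemma.* Evaluate $\Delta\Psi_X$ with the diagonal blocks of $V$ unchanged and the others replaced by $zV^{(u)}_{ij}$. By Eq. 15, the result is holomorphic and bounded by $Cn2^n$ for $|z|\le c/\mu$ and $|u|\le2^{\kappa/4}$. We take $\mu_0\le c$.

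Let $N_k$ be the number of $k$-groups, and let $k_*$ be the last scale with $N_k\ge2$ (zero if there is none). Let $\mathcal N$ be the total number of light groups at the scales $1,\dots,k_*$.

The power of $u$ in a monomial is the number of lines leaving a light group, summed over all light groups and scales. By Lemma 2 our function is therefore divisible by $z^{2n}u^{4\mathcal N}$. Schwarz's lemma, evaluated at $z=u=1$, yields

$$|\Delta\Psi_X|\le(C\mu)^{2n}\,2^{-\kappa\mathcal N}.$$

For a block of $\Delta\Pi_X$, the added line leaves at most two groups per scale. The orders of vanishing are then at least $2n-1$ and $4\mathcal N-2k_*$.

At scale $k$, at most $n2^{-\varepsilon k}$ groups are not light. Hence

$$\mathcal N\ge k_*+\sum_{k\ge1}(N_k-1)-Cn .$$

Now $N_k-1$ is the number of tree edges longer than $2^k$. It follows that $2^{\sum_k(N_k-1)}\ge\prod_e(r_e/2)$ and $2^{k_*}\ge r_{\max}/2$. Substitution gives Eq. 14. ∎

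### 3.4 Incremental expansion

Let $f_{n,R}$ denote Eq. 12 with $\theta_X=1$ for $|X|\le n$ and $\operatorname{diam}X\le R$, and $\theta_X=0$ otherwise.

**Theorem.** *For every $0\le s<9$ there are $\lambda_0,\beta_0,C>0$, depending only on $s$ and the ion, such that the following holds for all $L$, all $\beta\ge\beta_0$ and all $|\lambda|\le\lambda_0$.*

*(i) For every choice of weights, Eq. 11 has a unique solution with $\|V\|_*\le2|\lambda|$, and iteration from $V=0$ converges to it. If all weights equal 1, then $f_\theta=f$.*

*(ii) For each of these solutions the increments converge absolutely, with*

$$\sum_{X\ni0,\ |X|=n}(\operatorname{diam}X)^s\,|\Delta\Psi_X|\le(C|\lambda|)^{2n}\qquad(n\ge2).\tag{17}$$

*(iii) For all $n\geq1$ and $R\ge1$,*

$$|f-f_{n,R}|\le(C|\lambda|)^{2n+2}+C\lambda^4R^{-s}.\tag{18}$$

*Proof.* We may assume $s\ge6$. Choose $\kappa\in(16/3,6)$ with $2\kappa-s>3$. There are $n^{n-2}$ labelled trees on $n$ vertices, so for any exponent $\xi>3$

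$$\sum_{X\ni0,\ |X|=n}\ \prod_er_e^{-\xi}\le\frac{n^{n-2}}{(n-1)!}\Big(\sum_{r\ne0}|r|^{-\xi}\Big)^{n-1}\le C^n .\tag{19}$$

Also $\operatorname{diam}X\le nr_{\max}$ and $r_{\max}\le\prod_er_e$.

For (i), combine Eq. 14 with Eq. 19 for $\xi=3\kappa/2-5>3$. If $\mu_0$ is small enough, then throughout the ball $\|V\|_*\le\mu_0$ and for all weights,

$$\sum_r(1+|r|)^5\sup_\omega|\Pi(r,\omega)|\le C+\sum_{n\ge2}(C\mu_0)^{2n-1}<\infty .$$

By Eq. 2, $\|\Pi\|_*$ is uniformly bounded. For small $\lambda$, the map $V\mapsto(1+\lambda T\Pi[V])^{-1}\lambda T$ is thus holomorphic on this ball, with values of norm at most $2|\lambda|$. By Cauchy's estimate it is a contraction on the ball of radius $\mu_0/2$.

If all weights equal 1, the sums of increments are $\Psi_\Lambda$ and $\Pi_\Lambda$. The interaction $W$ belonging to $V$ and the interaction $\lambda T$ both equal $V(1-\Pi V)^{-1}$, so they coincide. Equation 8 then gives $Nf_\theta=F_\Lambda[\lambda T]=Nf$.

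Statement (ii) follows from Eq. 14 with $\mu=2|\lambda|$ and Eq. 19 with $\xi=2\kappa-s$.

For (iii), regard $V$ and $\Pi$ in Eq. 12 as independent variables. By Eq. 9, the two equations in Eq. 11 say precisely that Eq. 12 is stationary in both. Raise the weights of all omitted clusters from 0 to 1 with a common parameter $t$. The fixed point $V_t$ is differentiable in $t$, and by stationarity only the explicit dependence contributes:

$$f-f_{n,R}=\int_0^1dt\sum_{X\ni0,\ X\text{ omitted}}\frac{\Delta\Psi_X[V_t]}{|X|}.$$

By Eq. 17, clusters with more than $n$ ions contribute at most $\sum_{m>n}(C|\lambda|)^{2m}$. Those with diameter above $R$ contribute at most $R^{-s}\sum_{m\ge2}(C|\lambda|)^{2m}$. This proves Eq. 18. ∎

For comparison, the ordinary increments of Ref. [1] correspond in this model to Eq. 10 with $F_{X'}[\lambda T]$ in place of $\Psi_{X'}$. Their leading term for $n\ge2$ ions is the known ring expression [15]

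$$\frac{(-1)^{n-1}\lambda^n}{2n}\sum_{\text{orderings of }X}\operatorname{tr}\big(\alpha T_{i_1i_2}\,\alpha T_{i_2i_3}\cdots\alpha T_{i_ni_1}\big),$$

where $\alpha$ is the polarizability of a single ion.

For $n=2$ and isotropic ions this is London's $-C_6/r^6$. All pairs have the same sign, so a cutoff at $R$ omits a term proportional to $\lambda^2R^{-3}$. For $n=3$ it is the Axilrod–Teller energy, whose sum over the fcc lattice of the O$^{2-}$ sites does not vanish.

Screened two-ion clusters, by contrast, give the energy correctly through $\lambda^5$, an order at which five-ion clusters enter the ordinary expansion. Table 1 collects the comparison.

**Table 1.** Truncation errors per cell for the crystal of Eq. 1.

| Clusters retained | Ordinary increments (first omitted term) | Screened increments (proved bound) |
|---|---|---|
| up to 2 ions | $\lambda^3$ | $(C\lambda)^6$ |
| up to 3 ions | $\lambda^4$ | $(C\lambda)^8$ |
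| up to $n$ ions | $\lambda^{n+1}$ | $(C\lambda)^{2n+2}$ |
| diameter up to $R$ | $\lambda^2R^{-3}$ | $C\lambda^4R^{-s}$, $s<9$ |

## 4 Conclusion

The inter-ionic correlation energy of a weakly coupled dipolar crystal has an absolutely convergent expansion in finite-cluster quantities, although the interaction itself is not summable. Self-consistent screening doubles the order reached with a given number of ions and nearly triples the exponent of the distance cutoff. The bounds are uniform in the crystal size and hold down to zero temperature.

The result has definite limits. Orbital overlap and dipole–quadrupole couplings, both present in MgO, are not included. The threshold $\lambda_0$ supplied by the proof is very small, and we have not shown that MgO lies below it; nested schemes for the Hubbard model are known to fail at strong coupling [10]. The cluster problems are assumed to be solved exactly. They contain retarded interactions and are therefore more demanding than ordinary cluster calculations. The basis-set error, which was the main uncertainty in Ref. [1], is a separate problem.
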